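\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\W}{\mathcal W}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Sharp rates and optimal scaling of the Hermite spectral method\\
for multiscale stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hermite--Galerkin method of Abdulle, Pavliotis and Vaes for the Poisson equation of
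homogenization is known to converge faster than any power of the degree $d$.
We determine its rate of convergence for polynomial potentials and entire right-hand sides,
in any dimension.
For every confining polynomial with a spectral gap, we prove matching upper and lower bounds
in terms of $d$ and the scaling parameter. The fast process need not be reversible.
When it is reversible and the potential has leading part $\kappa|y|^{2p}$, $p\ge2$,
we find the exact constant in the exponent and the optimal scaling.
The error is then $\big(\tan\frac{(p-1)\pi}{4p}\big)^{d/2+o(d)}$.
No potential of degree $2p$ and no covariance matrix for the basis gives a better rate.
\end{abstract}

\noindent{\bf AMS:} 65N35, 65C30, 60H10, 41A25

\section{Introduction}

A slow variable driven by a fast ergodic diffusion can often be replaced by the solution of a
homogenized stochastic differential equation (SDE) \cite{PV}.
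The coefficients of that equation are obtained from a Poisson equation for the generator of the
fast process.
Abdulle, Pavliotis and Vaes \cite{APV} conjugate the generator to a Schr\"odinger operator and
apply a Galerkin method in the span of the Hermite functions of degree at most $d$.
Building on \cite{GY}, they prove that for reversible dynamics with smooth data the error is
$O(d^{-s})$ for every $s$.
The basis depends on a scaling parameter, which they tune by hand.
They leave its systematic choice as an open problem, and they name the gradient structure as a
limitation of the method.

More is known about the expansion of a given function of one variable.
Boyd \cite{B80,B84} obtained lower bounds along subsequences and steepest descent asymptotics
for Hermite coefficients, and Tang \cite{T} showed the benefit of a scaling that depends on $d$.
Wang and Zhang \cite{WZ} proved root-exponential convergence for functions analytic in a strip.
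The closest work to ours is that of Hu and Yu \cite{HY1,HY2}.
In \cite{HY1} they bound the one-dimensional projection error by a spatial tail, a frequency tail
and a term of order $e^{-d/16}$.
They deduce that $e^{-y^{2p}}$ is approximated at the rate $\exp(-cd^{p/(2p-1)})$ with a fixed
scaling and $e^{-cd}$ with a suitable one, and they remark that anything faster seems impossible.
The regularity needed to apply such estimates to solutions of differential equations is known for
globally elliptic anharmonic oscillators \cite{CGR}.
For Fokker--Planck ground states in several dimensions, Barthe \cite{Ba} recently proved algebraic
rates under a regularity hypothesis.
Heuristic rules for the frequency of an oscillator basis are common in physics, see
e.g.\ \cite{KO}.

In this paper we determine the error of the method of \cite{APV} for polynomial potentials.
We first obtain two-sided bounds for every scaling, with no ellipticity or reversibility assumption.
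They show that geometric convergence can be reached if and only if the leading form of the potential
is positive definite.
We then compute the constant in the exponent for radial leading forms, and hence for every
one-dimensional potential, together with the optimal scaling.
For a quartic potential the optimal error is $(\sqrt2-1)^{d/2+o(d)}$, and the error in the
homogenized diffusion coefficient is $(\sqrt2-1)^{d+o(d)}$.
In the one-dimensional case the order of the upper bound is the one that \cite{CGR,HY1} lead one
to expect.
To our knowledge, the lower bounds for every degree and scaling, the treatment of degenerate
potentials, and the exact rate with its optimal scaling are new.

Our hypotheses on the regularity of the data are stronger than those of \cite{APV}.
Something beyond smoothness is needed, because up to powers of the degree the error dominates the
high Hermite coefficients of the right-hand side; see \eqref{eq:PkE}.
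The hypotheses cover the potentials and right-hand sides of all five SDE test problems
of \cite{APV}.

Sections~\ref{sec:hom} and~\ref{sec:method} set out the hypotheses and the method.
The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}.
Section~\ref{sec:ex} applies them to examples, and Section~\ref{sec:concl} lists what remains open.
Auxiliary facts are collected in three appendices.

\section{Diffusion Approximation and Homogenization}\label{sec:hom}

Let $J$ be a constant skew-symmetric matrix, and consider on $\R^m\times\R^n$ the system
\[
 dX^\varepsilon=\frac1\varepsilon\mathbf f(X^\varepsilon,Y^\varepsilon)\,dt
 +\sigma(X^\varepsilon,Y^\varepsilon)\,dW_x,\qquad
 dY^\varepsilon=-\frac1{\varepsilon^2}(\Id+J)\nabla V(Y^\varepsilon)\,dt
 +\frac{\sqrt2}\varepsilon\,dW_y .
\]
The case treated in \cite{APV} is $J=0$.
Put $\mathcal L=\Delta-(\Id+J)\nabla V\cdot\nabla$, and let $\phi_i(x,\cdot)$ be the centered
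solution of $-\mathcal L\phi_i=f_i(x,\cdot)$.
The homogenized drift and diffusion are
\begin{equation}\label{eq:FD}
 F_i=\sum_j\int(\partial_{x_j}\phi_i)f_j\,e^{-V}dy,\qquad
 D_{ij}=\int\big((\sigma\sigma^T)_{ij}+f_i\phi_j+f_j\phi_i\big)e^{-V}dy .
\end{equation}
Conditions under which $X^\varepsilon$ converges to the corresponding diffusion can be found in
\cite{PV}. We are concerned only with computing \eqref{eq:FD}.
We assume throughout:
\begin{itemize}
\item[$(H_V)$] $V$ is a polynomial of degree $2p\ge4$ that tends to $+\infty$ at infinity,
$\int e^{-V}=1$, and $e^{-V}dy$ satisfies a Poincar\'e inequality.
\end{itemize}
The Poincar\'e inequality holds if $W:=\frac14|\nabla V|^2-\frac12\Delta V$ tends to infinity,
as is assumed in \cite{APV}.
In particular it holds if the leading form of $V$ is positive definite.

By the Tarski--Seidenberg theorem the two maxima below are semi-algebraic functions of $L$.
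A positive semi-algebraic function is asymptotic at infinity to a multiple of a rational power
\cite[Appendix A.2]{Ho}. Hence there are rational numbers $a,b$ such that
\begin{equation}\label{eq:ab}
 \max_{V(y)\le L}|y|\asymp L^a,\qquad \max_{V(y)\le L}|\nabla V(y)|\asymp L^b
 \qquad(L\to\infty).
\end{equation}
Restricting to a line on which $V$ has degree $2p$ gives $a\ge\frac1{2p}$ and $b\ge1-\frac1{2p}$.
Both are equalities if the leading form is positive definite.
Conversely, $a=\frac1{2p}$ means that $V\ge c|y|^{2p}$ at infinity. Thus
\begin{equation}\label{eq:a+b}
 b>\tfrac12,\qquad a+b\ge1,\qquad
 a+b=1\iff\text{the leading form of $V$ is positive definite.}
\end{equation}

Since $x$ is only a parameter, we mostly consider one real right-hand side $f=f(y)$, and we assume:
\begin{itemize}
\item[$(H_f)$] $\int fe^{-V}=0$, and $f$ extends to an entire function on $\C^n$ with
$|f(z)|\le C_f\exp(C_f|z|^\nu)$ for some $0<\nu<1/a$.
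\end{itemize}
This allows all polynomials and, when $a<1$, their products with trigonometric polynomials.

\section{Numerical Method}\label{sec:method}

We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the norm and inner product of $L^2(\R^n)$.
With $g_0=e^{-V/2}$, $g=fg_0$ and $\psi=\phi g_0$, the Poisson equation becomes
\begin{equation}\label{eq:poisson}
 H\psi=g,\qquad \ip\psi{g_0}=0,\qquad\text{where}\quad H=-\Delta+W+J\nabla V\cdot\nabla .
\end{equation}
The last term of $H$ is skew-symmetric and $Hg_0=H^*g_0=0$.
Let $\hat\pi$ be the orthogonal projection onto $g_0^\perp$.
For real Schwartz functions $v$, the Poincar\'e inequality reads
\begin{equation}\label{eq:poinc}
 \|\hat\pi v\|\le C|v|_V,\qquad\text{where}\quad
 |v|_V^2:=\ip{Hv}v=\|\nabla v+\tfrac12v\nabla V\|^2 .
\end{equation}

Given $\mu\in\R^n$ and a positive definite matrix $\Sigma$, let $\hat S_d$ be the space of
polynomials of degree at most $d$ multiplied by $\exp(-\frac14(y-\mu)\cdot\Sigma^{-1}(y-\mu))$.
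This is the span of the Hermite functions of degree at most $d$.
Let $\Pi_d$ be the orthogonal projection onto $\hat S_d$, and let $P_k=\Pi_k-\Pi_{k-1}$.
The Galerkin solution $\psi_d\in\hat S_d$ is defined by
\[
 \ip{H\psi_d}v=\ip gv\qquad\text{for all }v\in\hat S_d .
\]
It exists and is unique, by \eqref{eq:poinc} and because $g_0\notin\hat S_d$.
Replacing each $\phi_i$ and $\partial_{x_j}\phi_i$ in \eqref{eq:FD} by its Galerkin approximation
defines $F_d$ and $D_d$. All integrals are taken to be exact.

The center $\mu$ is arbitrary but fixed, and after a translation we take $\mu=0$.
We denote the extreme eigenvalues of $\Sigma$ by $\lambda_-\le\lambda_+$, and we call $\Sigma$
\emph{admissible} if $1/d\le\lambda_-\le\lambda_+\le d$.
In \cite{APV}, $\Sigma$ is a free scalar multiple of the covariance of $e^{-V}$.

\section{Main Results}\label{sec:main}

In this section $(H_V)$ and $(H_f)$ hold and $f\not\equiv0$.
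We denote by $E_d$ either the error $\|\psi-\hat\pi\psi_d\|$ studied in \cite{APV} or the energy
error $|\psi-\psi_d|_V$. Every statement holds for both. Put
\[
 \Lambda(d,\lambda)=\min\big\{(\lambda d)^{1/(2a)},\,(d/\lambda)^{1/(2b)}\big\}\le d^{1/(a+b)} .
\]

\begin{theorem}[Order of convergence]\label{thm:order}
Fix a positive definite matrix $\Sigma_0$.
There are $c,C,d_0>0$ such that, whenever $d\ge d_0$ and $\Sigma=\lambda\Sigma_0$ is admissible,
\[
 d^{-C}e^{-C\Lambda(d,\lambda)}\le E_d\le d^Ce^{-c\Lambda(d,\lambda)} .
\]
\end{theorem}

A fixed $\lambda$ therefore gives $-\log E_d\asymp d^{1/(2\max(a,b))}$.
The best order is $-\log E_d\asymp d^{1/(a+b)}$, and it is reached for
$\lambda\asymp d^{(a-b)/(a+b)}$.
By \eqref{eq:a+b}, it is geometric exactly when the leading form is positive definite.

To state the exact rate, let $q=2p-1$.
For $s>0$, let $u(s)$ be the root of smallest modulus of
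\begin{equation}\label{eq:tri}
 u-u^q=s
\end{equation}
in the closed upper half-plane.
Define $\theta(s)>0$ and $I(s)$ by
\[
 s\cosh2\theta(s)=|u(s)|+|u(s)|^q,\qquad
 I(s)=\int_0^s\theta(t)\,dt=s\theta(s)-\frac{p-1}p\re u(s)^p .
\]
These definitions and the last identity are justified in Appendix~\ref{app:tri}. Finally, put
\[
 \varrho_p=\Big(\tan\frac{(p-1)\pi}{4p}\Big)^{1/2},\qquad
 c_\infty=\frac q{2p}\,(p\kappa)^{-1/q}\sin\frac\pi{2q} .
\]

\begin{theorem}[Exact rate and optimal scaling]\label{thm:exact}
Suppose that $J=0$, that $V$ has leading form $\kappa|y|^{2p}$, and that $\Sigma=\lambda\,\Id$ is
admissible. Set $\ell=(2^qp\kappa\lambda^p)^{-1/(p-1)}$.
If $d\to\infty$ and $\Lambda(d,\lambda)/\log d\to\infty$, then
\[
 -\log E_d=(1+o(1))\,\ell\,I(d/\ell).
\]
In particular:
\begin{enumerate}
\item[(i)] for fixed $\lambda$, $\;-\log E_d\sim c_\infty(d/\lambda)^{p/q}$;
\item[(ii)] $E_d^{1/d}\to\varrho_p$ if and only if $\lambda/\lambda_d\to1$, where
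\[
 \lambda_d=\frac12(p\kappa)^{-1/p}\Big(\frac1d\cos\frac\pi{2p}\Big)^{1-1/p}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Universal lower bound]\label{thm:univ}
For every $V$ satisfying $(H_V)$, every $J$, and every sequence of admissible matrices
$\Sigma=\Sigma(d)$, we have $\liminf_{d\to\infty}E_d^{1/d}\ge\varrho_p$.
\end{theorem}

We now return to the dependence on $x$.
Assume that the components of $\mathbf f(x,\cdot)$ and $\nabla_x\mathbf f(x,\cdot)$ satisfy $(H_f)$
with $C_f$ and $\nu$ independent of $x$.
Let $\delta_d$ be the supremum of the energy errors over all these right-hand sides.
Put $\gamma=2$ if $J=0$, and $\gamma=1$ otherwise.

\begin{corollary}[Homogenized coefficients and SDE]\label{cor:sde}
The upper bounds on $E_d$ in Theorems~\ref{thm:order} and~\ref{thm:exact} hold for $\delta_d$, and
\[
 \sup_x\big(|F-F_d|+|D-D_d|\big)\le C\delta_d^\gamma .
\]
If $J=0$, then $\tr(D-D_d)=2\sum_i|\psi_i-\psi_{i,d}|_V^2$.
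Hence the squares of the lower bounds above apply to $D-D_d$ at each $x$ with
$\mathbf f(x,\cdot)\not\equiv0$.

Suppose also that $F$ and $D^{1/2}$ are globally Lipschitz and that $\delta_d\le1$.
Let $X$ and $X_d$ solve the SDEs with coefficients $(F,D^{1/2})$ and $(F_d,D_d^{1/2})$, with the
same initial value and Brownian motion. On a bounded time interval,
\[
 \big(\mathbf E\sup_t|X(t)-X_d(t)|^2\big)^{1/2}\le C\delta_d^{\gamma/2},
\]
and $\gamma/2$ can be replaced by $\gamma$ if $D$ is uniformly positive definite.
\end{corollary}

\section{Proofs of the Main Results}\label{sec:proofs}

The letters $c,C$ denote positive constants that do not depend on the degree or on the scaling.
In upper bounds they depend on $f$ only through $C_f$ and $\nu$.
Statements about $g$ alone never use the condition $\int fe^{-V}=0$.

\subsection{Regularity of the Solution to the Poisson Equation}

Let $\bar V=V-\min V+1$.

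\begin{lemma}\label{lem:poly}
If $T\ge\bar V(y)$, then $|y|\le CT^a$ and $|\partial^\alpha V(y)|\le CT^{1-|\alpha|(1-b)}$ for
$\alpha\ne0$. For an integer $k\ge1$, $|\alpha|\le k$ and $T=\bar V(y)+k$,
\begin{equation}\label{eq:g}
 |\partial^\alpha g(y)|\le C^kT^{b|\alpha|}e^{-V(y)/4}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:ab}, $|y|\le CT^a$, and $|\nabla V|\le CT^b$ wherever $\bar V\le2T$.
Hence $0\le\bar V\le2T$ on the ball of radius $cT^{1-b}$ about $y$.
The bound on $\partial^\alpha V$ follows by rescaling this ball and using the equivalence of norms on
polynomials of degree at most $2p$.
By Taylor's formula, for $\delta\le1$ and $z\in\C^n$ with $|z-y|\le\delta T^{1-b}$,
\begin{equation}\label{eq:local}
 |V(z)-V(y)|\le C\delta T,\qquad|\nabla V(z)-\nabla V(y)|\le C\delta T^b .
\end{equation}
Since $1-b\le a$, such a point has $|z|\le CT^a$, so $|f(z)|\le Ce^{T/8}$ because $a\nu<1$.
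For a small fixed $\delta$ we get $|g(z)|\le Ce^{T/4-V(y)/2}\le C^ke^{-V(y)/4}$.
Cauchy's estimates and $\alpha!\le T^{|\alpha|}$ give \eqref{eq:g}.
\end{proof}

\begin{lemma}\label{lem:exist}
Problem \eqref{eq:poisson} has a unique solution in the Schwartz space, and $\|e^{V/8}\psi\|\le C$.
\end{lemma}

\begin{proof}
Solve $-\mathcal L\phi_r=f$ in the ball of radius $r$ with zero boundary values, and extend $\phi_r$
by zero. Put $m_r=\int\phi_re^{-V}$ and $w=\phi_r-m_r$.
For $j=1,3$, test the equation with $(w^j+m_r^j)e^{-V}$, which vanishes outside the ball.
The field $e^{-V}J\nabla V$ is divergence free and $f$ is centered, so
\[
 j\int w^{j-1}|\nabla w|^2e^{-V}=\int fw^je^{-V}.
\]
With $j=1$, the Poincar\'e inequality bounds $w$ in $H^1(e^{-V})$.
With $j=3$, the Poincar\'e inequality for $w^2$ gives
$\|w\|_4^4\le\|w\|_2^4+C\|f\|_4\|w\|_4^3$, where the norms are those of $L^2(e^{-V})$ and
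$L^4(e^{-V})$. Thus $\|w\|_4\le C$.
A weak limit $\phi$ as $r\to\infty$ is a centered solution, and $\psi=\phi g_0$ satisfies
$\|e^{V/8}\psi\|^2\le\|\phi\|_4^2(\int e^{-V/2})^{1/2}$.
The coefficients of $H$ are polynomials and $g$ is a Schwartz function by \eqref{eq:g}.
Interior elliptic estimates on unit balls therefore show that $\psi$ is a Schwartz function.
Uniqueness follows from \eqref{eq:poinc}.
\end{proof}

\begin{proposition}\label{prop:reg}
Let $v\in\{\psi,g\}$, $k\ge1$ and $|\alpha|+|\beta|\le k$. Then
$\|y^\beta\partial^\alpha v\|\le C^kk^{a|\beta|+b|\alpha|}$.
\end{proposition}

\begin{proof}
Let $T=\bar V+k$ and $r=a|\beta|+b|\alpha|\le(a+b)k$. With $t=\bar V/k$ we have
\[
 T^re^{-\bar V/8}\le k^r\big((1+t)^{a+b}e^{-t/8}\big)^k\le C^kk^r .
\]
Since $|y^\beta|\le C^kT^{a|\beta|}$, the claim for $g$ follows from \eqref{eq:g}.
For $\psi$, put
\[
 m_j=\max_{|\alpha'|=j}\|T^{r-jb}\partial^{\alpha'}\psi\|,\qquad 0\le j\le k+2 .
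\]
By Lemma~\ref{lem:exist}, $m_0\le M:=C^kk^r$. It suffices to prove that $m_j\le C^{j+1}M$.

Lemma~\ref{lem:poly} gives $|\partial^\eta W|\le CT^{2b-|\eta|(1-b)}$ and
$|\partial^\eta\nabla V|\le CT^{b-|\eta|(1-b)}$, and only boundedly many of these derivatives are
nonzero. For $|\alpha'|=j\le k$ we have $\binom{\alpha'}\eta\le T^{|\eta|}$.
Differentiate $\Delta\psi=W\psi+J\nabla V\cdot\nabla\psi-g$ and use \eqref{eq:g} to obtain
\begin{equation}\label{eq:lap}
 \|T^{r-(j+2)b}\Delta\partial^{\alpha'}\psi\|\le C\big(M+\max_{i\le j+1}m_i\big).
\end{equation}
A weight $w=T^{r-ib}$ with $i\le k+2$ has exponent $O(k)$, and $k\le T$.
Hence $|\nabla w|\le CT^bw$ and $|\nabla^2w|\le CT^{2b}w$.
Apply the identity $\|\nabla^2h\|=\|\Delta h\|$ to $h=T^{r-(j+2)b}\partial^{\alpha'}\psi$.
Together with \eqref{eq:lap}, this gives
\[
 m_{j+2}\le C\big(M+\max_{i\le j+1}m_i\big).
\]
An integration by parts and \eqref{eq:lap} with $j=0$ give $m_1^2\le Cm_0(M+m_0+m_1)$, so
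$m_1\le CM$. We conclude by induction.
\end{proof}

\begin{corollary}\label{cor:tail}
For $v\in\{\psi,g\}$, every $d\ge1$ and every $\Sigma$,
\[
 \|v-\Pi_dv\|\le Ce^{-c\Lambda_\Sigma(d)},\qquad
 \Lambda_\Sigma(d)=\min\big\{(\lambda_-d)^{1/(2a)},(d/\lambda_+)^{1/(2b)}\big\}.
\]
\end{corollary}

\begin{proof}
We use the operators $Z_i$ and $N$ of Appendix~\ref{app:herm}.
Put $\mathcal D=k^{2a}/\lambda_-+\lambda_+k^{2b}$, so that $\mathcal D\ge k^{a+b}\ge k$.
Each $Z_i$ is the sum of a derivative and a multiplication, whose commutator is $\frac12$.
Expand $Z_{i_1}\cdots Z_{i_k}$ and move the derivatives to the right.
At most $4^kk^j$ terms involve $j$ commutators.
By Proposition~\ref{prop:reg}, each of these, applied to $v$, has norm at most
$C^k\mathcal D^{k/2-j}$. For $d\ge2k$ it follows that
\[
 (d/2)^k\|v-\Pi_dv\|^2\le\ip{N(N-1)\cdots(N-k+1)v}v
 =\sum_{i_1,\dots,i_k}\|Z_{i_1}\cdots Z_{i_k}v\|^2\le(C\mathcal D)^k .
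\]
Take $k=\lfloor c\Lambda_\Sigma(d)\rfloor$ with $c$ so small that $\mathcal D/d$ is less than a
sufficiently small constant. If $k=0$ there is nothing to prove.
\end{proof}

\subsection{Convergence of the Spectral Method for the Poisson Equation}

The lower bounds will be reduced to the approximation of the explicit function $g$. Put
\[
 R_d=\min_{v\in\hat S_d}\|g-v\|_{L^\infty(\R^n)} .
\]

\begin{lemma}[Two-sided C\'ea lemma]\label{lem:cea}
If $d$ is large and $\Sigma$ is admissible, then
\begin{equation}\label{eq:cea}
 d^{-C}R_{d+2q}-e^{-d^2}\le E_d\le\sum_{k>d}k^C\|P_k\psi\| .
\end{equation}
Moreover, $\|P_kg\|\le k^CR_d$ for every $k>d$.
\end{lemma}

\begin{proof}
Let $e=\psi-\psi_d$ and $r=\psi-\Pi_d\psi$. Galerkin orthogonality and \eqref{eq:poinc} give
\[
 |e|_V^2=\ip{He}r=\ip{\hat\pi e}{H^*r}\le C|e|_V\|H^*r\| .
\]
The upper bound now follows from \eqref{eq:poinc} and \eqref{eq:inverse}.

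The operator $H$ maps $\hat S_d$ into $\hat S_{d+2q}$.
For $k>d+2q$ we thus have $P_kg=P_kH\hat\pi e$, and \eqref{eq:inverse} gives
\begin{equation}\label{eq:PkE}
 \|P_kg\|\le k^CE_d .
\end{equation}
Also $R_{d+2q}\le\sum_{k>d+2q}k^C\|P_kg\|$ by \eqref{eq:inverse}.
We use \eqref{eq:PkE} for $k\le d^{C'}$ and Corollary~\ref{cor:tail} for $k>d^{C'}$.
Since $\Lambda_\Sigma(k)\ge(k/d)^c$, the second part of the sum is at most $e^{-d^2}$ if $C'$ is
large. This proves the lower bound.
Finally, for $v\in\hat S_d$ and $k>d$,
$\|P_kg\|^2=\ip{g-v}{P_kg}\le\|g-v\|_{L^\infty}\|P_kg\|_{L^1}$, and we use \eqref{eq:inverse}
once more.
\end{proof}

\begin{proposition}\label{prop:low}
If $d$ is large and $\Sigma=\lambda\Sigma_0$ is admissible, then
$R_d\ge d^{-C}e^{-C\Lambda(d,\lambda)}$.
\end{proposition}

\begin{proof}
Let $v\in\hat S_d$ attain $R_d$. Then $\|v\|_{L^\infty}\le C$, so $\|v\|\le d^C$ by
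\eqref{eq:inverse}.
We claim that, for a large constant $K_0$, we have $R_d\ge e^{-CL}$ whenever $L\ge K_0\log d$ and
one of the following holds:
\[
 \text{(a)}\quad L^{2a}/\lambda\ge K_0(d+L),\qquad\qquad
 \text{(b)}\quad\lambda L^{2b}\ge K_0(d+L).
\]
Start from a point where the first maximum in \eqref{eq:ab} is attained in case (a), or the second in
case (b). Move it by at most $\min(1,\delta L^{1-b})$, with $\delta$ small, according to
Lemma~\ref{lem:notsmall}. By \eqref{eq:local} and $a\nu<1$, we obtain $y\in\R^n$ with
$V(y)\le2L$ and $|f(y)|\ge e^{-L}$. Thus $|g(y)|\ge e^{-2L}$.
Moreover $|y|\ge cL^a$ in case (a), and $|\nabla V(y)|\ge cL^b$ in case (b).

\emph{Case (a).} By \eqref{eq:mehler} with $\vartheta=1$,
$|v(y)|\le d^C\exp(d-cL^{2a}/\lambda)\le e^{-3L}$. Hence $R_d\ge e^{-2L}-e^{-3L}$.

\emph{Case (b).} Put $y(t)=y+tKL^{1-b}\nabla V(y)/|\nabla V(y)|$, with $K$ to be chosen.
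The nonnegative polynomial $\bar V(y(t))$ has derivative at least $cKL$ at $t=0$.
By Markov's inequality, its maximum on $[-1,1]$ is at least $cKL/(2p)^2$.
By the same inequality, it exceeds half of its maximum on an interval $\Omega\subset[-1,1]$ whose
length depends only on $p$. By \eqref{eq:g},
\[
 |v(y(t))|\le Ce^{-cKL}+R_d\qquad(t\in\Omega),
\]
with $c,C$ independent of $K$.
For complex $|t|\le16$, \eqref{eq:mehler} with $\vartheta=\min(1,L/(2d))$ gives
\[
 |v(y(t))|\le d^C\exp\big(L/2+CK^2(d+L)L^{1-2b}/\lambda\big)\le e^L,
\]
provided that $K_0$ is large in terms of $K$.
Lemma~\ref{lem:prop} with $j=\lceil4L\rceil$ now yields
\[
 e^{-2L}-R_d\le|v(y)|\le e^{CL}\big(e^{-cKL}+R_d\big)+2e^{-3L},
\]
again with $c,C$ independent of $K$. Fixing $K$ large, and then $K_0$, proves the claim.

Let $\Lambda_1=(\lambda d)^{1/(2a)}$ and $\Lambda_2=(d/\lambda)^{1/(2b)}$, so that
$\Lambda_1^a\Lambda_2^b=d$. Fix $K_1\ge K_0$ with $K_1^{2a}\ge2K_0$.
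If $\Lambda_1\le\min(\Lambda_2,d/(2K_1))$, then $L=K_1(\Lambda_1+\log d)$ is at most $d$ and
satisfies (a), and we are done.

Otherwise, either $\Lambda_2=\Lambda\le d$, or $d/(2K_1)<\Lambda_1\le\Lambda_2$.
In the latter case $\Lambda_2^b\le Cd^{1-a}\le Cd^b$.
In both cases, $\Lambda_2\le C\Lambda$ and $\Lambda_2\le Cd$.
For $L=K_2(\Lambda_2+\log d)$ we have $\lambda L^{2b}\ge K_2^{2b}d$ and
$\lambda L^{2b-1}\ge K_2^{2b-1}d/\Lambda_2$.
Since $2b>1$, condition (b) holds when $K_2$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
For $k\ge d$ we have $\Lambda_\Sigma(k)\asymp\Lambda(k,\lambda)\ge(k/d)^c\Lambda(d,\lambda)$, and
$\Lambda(d,\lambda)\ge c$ by admissibility.
The upper bound follows by inserting Corollary~\ref{cor:tail} into \eqref{eq:cea}.
The lower bound follows from \eqref{eq:cea} and Proposition~\ref{prop:low} at degree $d+2q$, since
$\Lambda(d,\lambda)\le d$.
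\end{proof}

\subsection{The Exact Rate: Upper Bound}

In this subsection and the next, we are in the setting of Theorem~\ref{thm:exact}.
Then $a=1/(2p)$, $2b=q/p$ and $\lambda\ell\asymp\ell^{2a}$.
By \eqref{eq:Iasym}, $\ell I(k/\ell)\asymp\Lambda(k,\lambda)$, and more precisely
\begin{equation}\label{eq:ends}
 \ell I(k/\ell)\sim\frac\kappa2(4\lambda k)^p\quad(k/\ell\to0),\qquad
 \ell I(k/\ell)\sim c_\infty(k/\lambda)^{p/q}\quad(k/\ell\to\infty).
\end{equation}
The next lemma adapts the exponential weights of Combes and Thomas \cite{CT} to the Hermite degree.
We do not rely on positivity of the conjugated operator. Instead we factor it.

\begin{lemma}\label{lem:weight}
Let $B\in C_c^2((0,\infty))$ satisfy $B\ge0$ and $|B'|<\theta$, and put $\W=\exp(\ell B(N/\ell))$.
For large $\ell$, every Schwartz function $v$ satisfies
\[
 \|\W v\|\le C_B\big(\|v\|+\|\W Hv\|\big).
\]
\end{lemma}

\begin{proof}
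Let $\zeta=y/(2\sqrt{\lambda\ell})$, so that $\zeta_i=(Z_i+Z_i^*)/(2\sqrt\ell)$, and let
$U=|\zeta|^2$. The leading form of $W$ is $p^2\kappa^2|y|^{2q}$. By the definition of $\ell$,
\[
 \tilde H:=\frac\lambda\ell H=\frac N\ell-U+U^q+\mathcal R,
\]
where $\mathcal R$ is a polynomial in $\zeta$ of degree less than $2q$ whose coefficients tend to
zero as $\ell\to\infty$.
Thus $\tilde H=\sum_{|j|\le2q}\tilde H_j$, where $\tilde H_j$ shifts the degree by $j$ and is bounded,
uniformly in $\ell$, on degrees $O(\ell)$. Put $\tilde H_B=\W\tilde H\W^{-1}$.

Fix $s>0$ and put $\beta=B'(s)$.
Call a complex-valued function $\epsilon$-localized if it involves only degrees $k$ with
$|k/\ell-s|\le\epsilon$.
On such degrees, conjugation by $\W$ multiplies $\tilde H_jP_k$ by
$e^{j\beta}+O(\epsilon+1/\ell)$. Hence, on $\epsilon$-localized functions and in operator norm,
\begin{equation}\label{eq:factor}
 \tilde H_B=s-U_\beta+U_\beta^q+O(\epsilon)+o(1)
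 =\prod_{j=1}^q(U_\beta-u_j)+O(\epsilon)+o(1).
\end{equation}
Here $u_1,\dots,u_q$ are the roots of \eqref{eq:tri}, and
\[
 U_\beta=e^{\beta N}Ue^{-\beta N}=\frac1{4\ell}\big(2N+n+e^{-2\beta}Q+e^{2\beta}Q^*\big),
 \qquad Q=\sum_iZ_i^2 .
\]
For any $w$,
$|\ip{Qw}w|\le\frac12\sum_i(\|Z_iw\|^2+\|Z_i^*w\|^2)=\ip{(N+n/2)w}w$.
So, for a $2\epsilon$-localized unit vector $w$, the number $\ip{U_\beta w}w$ lies within
$O(\epsilon+1/\ell)$ of the filled ellipse
\[
 \Big\{\frac s2+\frac s4\big(e^{-2\beta}\omega+e^{2\beta}\bar\omega\big):|\omega|\le1\Big\}
 =\big\{u:|u|+|u-s|\le s\cosh2\beta\big\}.
\]
Every root lies outside this ellipse, because
\[
 |u_j|+|u_j-s|=|u_j|+|u_j|^q\ge s\cosh2\theta(s)>s\cosh2\beta .
\]
Therefore $\|(U_\beta-u_j)w\|\ge c\|w\|$ for $2\epsilon$-localized $w$, with $c$ independent of small
$\epsilon$ and large $\ell$.
Each factor in \eqref{eq:factor} changes the degree by at most $2$, so this bound can be applied
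$q$ times. We conclude that each $s>0$ has an $\epsilon>0$ such that, for large $\ell$,
$\|w\|\le C\|\tilde H_Bw\|$ for all $\epsilon$-localized $w$.

Cover the support of $B$ by finitely many of the intervals $(s-\epsilon,s+\epsilon)$.
Choose smooth functions $\chi_i\ge0$, compactly supported in these intervals, whose sum is at most
$1$ and equals $1$ on the support of $B$.
The commutators $[\tilde H_B,\chi_i(N/\ell)]$ have norm $O(1/\ell)$. Hence
\[
 \|\W v\|\le\|v\|+\sum_i\|\chi_i(N/\ell)\W v\|
 \le\|v\|+C\|\W\tilde Hv\|+\frac C\ell\|\W v\| .
\]
The operator $\W$ is bounded for each $\ell$, so the last term can be absorbed.
Finally, $\lambda/\ell\le1$ for large $\ell$.
\end{proof}

\begin{proposition}\label{prop:up}
For $v\in\{\psi,g\}$ and $\epsilon>0$ there is $C_\epsilon$ such that, for all $k\ge1$ and
$\lambda>0$,
\[
 \|v-\Pi_kv\|\le C_\epsilon\exp\big(-(1-\epsilon)\ell I(k/\ell)\big).
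\]
\end{proposition}

\begin{proof}
It suffices to show that $\|v-\Pi_kv\|\le\exp(-(1-o(1))\ell I(k/\ell))$ along any sequence for
which $\ell I(k/\ell)\to\infty$ and $k/\ell\to s\in[0,\infty]$.

\emph{Step 1: $\|\W v\|\le e^{o(\ell)}$ as $\ell\to\infty$, for each $B$ as in
Lemma~\ref{lem:weight}.}
Since $Hg_0=0$, the lemma gives $\|\W g_0\|\le C$.
Write $f=\sum c_\alpha y^\alpha$. Cauchy's estimates give
$\sum_{|\alpha|=j}|c_\alpha|\le C^{j+1}j^{-j/\nu}$.
Let $\Pi$ be the projection onto the degrees up to $\ell\max(\operatorname{supp}B)$, so that
$\|\W g\|\le\|g\|+\|\Pi\W g\|$.
On degrees $O(\ell)$, the operator $\W y_i\W^{-1}$ has norm at most
$C\sqrt{\lambda\ell}\le C\ell^a$.
Hence $\|\Pi\W y^\alpha g_0\|\le C(C\ell^a)^j$ for $|\alpha|=j\le\ell$.
For $j>\ell$ we use $\|\W\|\le e^{C\ell}\le C^j$ and $\|y^\alpha g_0\|\le(Cj^a)^j$, which is
Proposition~\ref{prop:reg} with $f=1$. Therefore
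\[
 \|\W g\|\le C+\sum_jC^{j+1}j^{-j/\nu}\max(j,\ell)^{aj}\le C\exp(C\ell^{a\nu})=e^{o(\ell)} .
\]
Lemma~\ref{lem:weight} then gives the same bound for $\W\psi$.

\emph{Step 2: $0<s<\infty$.}
Then $\ell\to\infty$. Given $S>s$ and $\epsilon>0$, there is $B$ as in Lemma~\ref{lem:weight} with
$B\ge I-\epsilon$ on $[0,S]$.
Indeed, let $B'$ approximate $\theta$ from below on $[0,S]$, and then bring $B$ back to zero, which is
possible because $\int^\infty\theta=\infty$.
Step 1 bounds the contribution of the degrees in $(k,S\ell]$ by
$\exp(-\ell(I(s)-\epsilon)+o(\ell))$.
By Corollary~\ref{cor:tail}, the higher degrees contribute at most $C\exp(-c\ell S^{p/q})$.
Take $S$ large and $\epsilon$ small.

\emph{Step 3: $s=0$ or $s=\infty$.}
We compare with a second scaling $\lambda'$, and mark the associated objects with a prime.
Fix a small $\epsilon>0$. Then fix $S$, small if $s=0$ and large if $s=\infty$.
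Choose $\lambda'$ so that
\[
 S\ell'\lambda'=(1-\epsilon)k\lambda\quad\text{if }s=0,\qquad\qquad
 S\ell'/\lambda'=(1-\epsilon)k/\lambda\quad\text{if }s=\infty,
\]
and put $k'=\lfloor S\ell'\rfloor$.
Then $\ell'\to\infty$, and eventually $\lambda'>\lambda$ in the first case and $\lambda'<\lambda$ in
the second. Lemma~\ref{lem:scale} therefore applies to $\Pi'_{k'}v$. With Step 2 it gives
\[
 \|v-\Pi_kv\|\le e^{-\ell'I(S)+o(\ell')}+Ce^{-c\epsilon^2S\ell'} .
\]
Since $I(S)/S\to0$ at both ends, $S$ can be chosen so that the second term is negligible.
By \eqref{eq:ends}, it can also be chosen so that eventually
$\ell'I(S)\ge(1-C\epsilon)\ell I(k/\ell)$.
\end{proof}

\subsection{The Exact Rate: Lower Bound}

We evaluate the Hermite series of $g$ at a complex point.
The point is chosen so that, by Proposition~\ref{prop:up}, only degrees slightly above $d$ can account
for the size of $g$ there.
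It is a saddle point of the kind used by Boyd \cite{B84}, but no contour integral is needed.

\begin{proposition}\label{prop:exactlow}
If $\lambda\,\Id$ is admissible, $d\to\infty$ and $\Lambda(d,\lambda)/\log d\to\infty$, then
\[
 R_d\ge\exp\big(-(1+o(1))\,\ell I(d/\ell)\big).
\]
\end{proposition}

\begin{proof}
We may assume that $d/\ell\to s\in[0,\infty]$.
Write $\Lambda=\Lambda(d,\lambda)$, and note that powers of $d$ are $e^{o(\Lambda)}$.
Let $e_1$ be the first coordinate vector.
For each fixed $\lambda$, the series $\sum_kP_kg$ converges locally uniformly on $\C^n$.
This follows from \eqref{eq:mehler} with $\vartheta=k^{-1/2}$ and Corollary~\ref{cor:tail}, since
$p/q>1/2$. Its sum is the entire function $g$.

\emph{Case $0<s<\infty$.}
Here $\Lambda\asymp\ell\asymp d$. Fix $s_1>s$ and put $\zeta_1=u(s_1)^{1/2}$.
By Lemma~\ref{lem:notsmall} there is $z\in\C^n$ within distance $1$ of
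$2\sqrt{\lambda\ell}\,\zeta_1e_1$ with $|f(z)|\ge e^{-o(\ell)}$.
Since $\frac\kappa2(4\lambda\ell)^p=\ell/p$,
\begin{equation}\label{eq:gz}
 |g(z)|\ge\exp\Big(-\frac\ell p\re u(s_1)^p-o(\ell)\Big).
\end{equation}
Let $G$ be the function defined in \eqref{eq:G}. For fixed $S$, \eqref{eq:mehler} gives
\begin{equation}\label{eq:term}
 |P_kg(z)|\le\exp\big(\ell G(k/\ell,\zeta_1)+o(\ell)\big)\|P_kg\|
 \qquad\text{uniformly for }k\le S\ell .
\end{equation}
Indeed, by compactness, finitely many values of $\vartheta$ realize the infimum in \eqref{eq:G} on
$[0,S]$ to any prescribed accuracy.
For $k>S\ell$ we take $\vartheta=\sqrt{\ell/k}$ and obtain
\[
 |P_kg(z)|\le k^C\exp\big(C\ell(k/\ell)^{1/2}-c\ell(k/\ell)^{p/q}\big).
\]
For large $S$ these terms add up to $o(|g(z)|)$.

By Proposition~\ref{prop:up}, the right-hand side of \eqref{eq:term} is at most
$\exp(\ell\Phi(k/\ell)+o(\ell))$, where $\Phi=G(\cdot,\zeta_1)-I$.
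By Lemma~\ref{lem:tri}(iv), $\Phi$ has a strict global maximum at $s_1$, with value
$-\frac1p\re u(s_1)^p$.
Fix $0<\epsilon<s_1-s$. In view of \eqref{eq:gz}, the terms with $|k/\ell-s_1|>\epsilon$ add up to
$o(|g(z)|)$.
One of the remaining $O(\ell)$ terms therefore has modulus at least
$\exp(\ell\Phi(s_1)-o(\ell))$. For its index, $k>d$, and \eqref{eq:term} gives
\[
 \|P_kg\|\ge\exp\big(-\ell I(s_1)-C\epsilon\ell-o(\ell)\big).
\]
Now use $\|P_kg\|\le k^CR_d$, and let $\epsilon\to0$ and then $s_1\downarrow s$.

\emph{Case $s=\infty$.}
Here $\Lambda=(d/\lambda)^{p/q}$ and $\Lambda/\ell\to\infty$.
Fix $t_1>1$ and define $r$ by $p\kappa r^q=t_1\sqrt{d/\lambda}$.
Choose $z$ within distance $1$ of $re^{i\pi/(2q)}e_1$ with $|f(z)|\ge e^{-o(\Lambda)}$.
Since $\cos\frac{p\pi}q=-\sin\frac\pi{2q}$,
\[
 \log|g(z)|\ge\frac\kappa2r^{2p}\sin\frac\pi{2q}-o(\Lambda)
 =\frac{c_\infty}q\,t_1^{2p/q}\Lambda-o(\Lambda).
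\]
Let $\eta=\im z$ and $t=\sqrt{k/d}$.
Apply \eqref{eq:mehler} with $\vartheta=|\eta|/(2\sqrt{\lambda(k+1)})$, and use
$\coth\vartheta\le1+1/\vartheta$.
Since $|\eta|^2/\lambda\asymp\Lambda(\ell/\Lambda)^{1-1/p}=o(\Lambda)$, we get
\[
 |P_kg(z)|\le\exp\Big(\frac{2p}qc_\infty t_1^{1/q}\,t\,\Lambda+(1+t)\,o(\Lambda)\Big)\|P_kg\| .
\]
By Proposition~\ref{prop:up} and \eqref{eq:ends},
\[
 \|P_kg\|\le\exp\big(-c_\infty t^{2p/q}\Lambda+(1+t^{2p/q})\,o(\Lambda)\big),
\]
uniformly in $k$.
The function $\frac{2p}qt_1^{1/q}t-t^{2p/q}$ tends to $-\infty$, and it has a strict global maximum
at $t_1$ with value $t_1^{2p/q}/q$.
As in the first case, for $0<\epsilon<t_1-1$ there is therefore an index $k$ with
$|t-t_1|\le\epsilon$ and
$\|P_kg\|\ge\exp(-(c_\infty t_1^{2p/q}+C\epsilon+o(1))\Lambda)$.
Since $k>d$, we conclude by letting $\epsilon\to0$ and then $t_1\downarrow1$.

\emph{Case $s=0$.}
Here $\Lambda=(\lambda d)^p=o(d)$.
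Fix $t_1>1$, and choose a real $y$ within distance $1$ of $2t_1\sqrt{\lambda d}\,e_1$ with
$|f(y)|\ge e^{-o(\Lambda)}$. Then
$|g(y)|\ge\exp(-\frac\kappa2(4\lambda d)^pt_1^{2p}-o(\Lambda))$.
Let $v\in\hat S_d$ attain $R_d$, so that $\|v\|\le d^C$.
By \eqref{eq:mehler} with a small fixed $\vartheta$,
\[
 |v(y)|\le d^C\exp\big(d(\vartheta-t_1^2\tanh\vartheta+o(1))\big)\le e^{-cd}.
\]
Thus $R_d\ge|g(y)|/2$ for large $d$. Let $t_1\downarrow1$ and use \eqref{eq:ends}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For $k\ge d$, the quantity $\ell I(k/\ell)$ is at least $\ell I(d/\ell)$ and at least
$c(k/d)^c\Lambda(d,\lambda)$.
Proposition~\ref{prop:up} and \eqref{eq:cea} thus give
$E_d\le C_\epsilon d^C\exp(-(1-2\epsilon)\ell I(d/\ell))$.
The matching lower bound follows from \eqref{eq:cea} and Proposition~\ref{prop:exactlow} at degree
$d+2q$. Replacing $d$ by $d+2q$ changes $\ell I(d/\ell)$ by $O(1)$, since $\theta$ is bounded.

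Assertion (i) follows from \eqref{eq:ends}.
For (ii), write $\ell I(d/\ell)=d\,I(s)/s$ with $s=d/\ell$.
By Lemma~\ref{lem:tri}, $I(s)/s$ tends to zero at both ends and attains its maximum $-\log\varrho_p$
only at $s=2\cos\frac\pi{2p}$. This value of $s$ corresponds to $\lambda=\lambda_d$.
Along a subsequence with $\Lambda=O(\log d)$, Theorem~\ref{thm:order} gives $E_d\ge d^{-C}$, so
$E_d^{1/d}$ cannot tend to $\varrho_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Choose a unit vector $e$ such that the leading form of $V$ is positive at $e$ and $f$ does not vanish
identically on $\R e$. This is possible because $f$ cannot vanish on an open cone.
Restriction to $\R e$ maps $\hat S_d$ into the one-dimensional space $\hat S_d$ with variance
$\lambda=(e\cdot\Sigma^{-1}e)^{-1}\in[1/d,d]$.
Hence $R_d$ is at least the corresponding quantity for the function $t\mapsto f(te)e^{-V(te)/2}$.

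The restricted potential has a leading form $\kappa t^{2p}$, and $\nu<1/a\le2p$.
Propositions~\ref{prop:low} and~\ref{prop:exactlow} concern $g$ alone, so they apply to this function.
Along subsequences with $\Lambda=O(\log d)$ the first gives $R_d\ge d^{-C}$.
Along subsequences with $\Lambda/\log d\to\infty$ the second gives $R_d\ge\varrho_p^{\,d+o(d)}$, by
Lemma~\ref{lem:tri}(iii). We conclude by \eqref{eq:cea}.
\end{proof}

\subsection{Convergence of the Coefficients and of the Solution to the SDE}

\begin{proof}[Proof of Corollary~\ref{cor:sde}]
The upper bounds proved above depend on $f$ only through $C_f$ and $\nu$, so they apply to $\delta_d$.
Each entry of $F-F_d$ and $D-D_d$ is a sum of terms $\ip e{g_j}$.
Here $e$ is the Galerkin error for one of the right-hand sides, and $g_j=f_jg_0=H\psi_j$.
Since $g_j\perp g_0$, \eqref{eq:poinc} gives $|\ip e{g_j}|\le C\delta_d$.
If $J=0$, symmetry and Galerkin orthogonality give
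$\ip e{g_j}=\ip{He}{\psi_j-\psi_{j,d}}$, which is at most $\delta_d^2$ in modulus.
The choice $e=\psi_j-\psi_{j,d}$ gives the formula for the trace.

The matrix with entries
$\ip{\psi_{i,d}}{g_j}+\ip{\psi_{j,d}}{g_i}=\ip{(H+H^*)\psi_{i,d}}{\psi_{j,d}}$
is positive semidefinite. Hence so is $D_d$, and likewise $D$.
The standard bounds for matrix square roots \cite[Chapter X]{Bh} give
$|D^{1/2}-D_d^{1/2}|\le C|D-D_d|^{1/2}$, and $|D^{1/2}-D_d^{1/2}|\le C|D-D_d|$ if $D\ge c\,\Id$.
Let $\eta=\sup_x(|F-F_d|+|D^{1/2}-D_d^{1/2}|)$ and
$h(t)=\mathbf E\sup_{t'\le t}|X(t')-X_d(t')|^2$.
As in \cite{APV}, Doob's inequality and the Lipschitz bounds give
$h(t)\le C\eta^2+C\int_0^th$. Gronwall's lemma completes the proof.
\end{proof}

\section{Examples}\label{sec:ex}

Four of the five SDE test potentials in \cite{APV} have a radial leading form.
For these, Theorem~\ref{thm:exact} and Corollary~\ref{cor:sde} give the following values, up to
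factors $e^{o(d)}$ in the errors. Here $\lambda_d$ is the variance of the basis itself, not its ratio
to the variance of $e^{-V}$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcccc}
\hline
Potential & Leading form & $\lambda_d$ & $E_d$ & $|D-D_d|$\\
\hline
Single well in $\R^2$ & $|y|^4/2$ & $2^{-5/4}d^{-1/2}$ & $(\sqrt2-1)^{d/2}$ & $(\sqrt2-1)^d$\\
Bistable, tilted or not & $y^4/4$ & $2^{-3/4}d^{-1/2}$ & $(\sqrt2-1)^{d/2}$ & $(\sqrt2-1)^d$\\
Three wells in $\R^2$ & $|y|^6$ & $2^{-5/3}d^{-2/3}$ & $3^{-d/4}$ & $3^{-d/2}$\\
\hline
\end{tabular}
\end{center}
With a fixed $\lambda$, the bistable potentials give only
$-\log E_d\sim\frac38\,2^{1/3}(d/\lambda)^{2/3}$.
For the fifth potential, $y_1^4+2y_2^4+3y_3^4$, Theorem~\ref{thm:order} gives geometric convergence
with $\lambda\asymp d^{-1/2}$.
For the degenerate potential $y_1^2+y_2^4$ we have $a=\frac12$ and $b=\frac34$.
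The best scalar scaling is then $\lambda\asymp d^{-1/5}$, and it gives $-\log E_d\asymp d^{4/5}$.

\section{Conclusion and Further Work}\label{sec:concl}

For polynomial potentials, the order of convergence of the method of \cite{APV} is determined by the
two exponents in \eqref{eq:ab}.
For radial leading forms and reversible dynamics, the rate and the optimal scaling are explicit and
depend only on the leading term.

Two questions about the rate are left open.
First, we have not found the constant in the exponent when the leading form is not radial or when
$J\ne0$. In those cases we have only Theorems~\ref{thm:order} and~\ref{thm:univ}.
Second, for degenerate potentials, letting the shape of $\Sigma$ vary with $d$ may improve the order
$d^{1/(a+b)}$, and we have not determined the best order that can be reached in this way.
Our results are asymptotic in $d$ at fixed dimension, and they do not account for quadrature or
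rounding errors.

\appendix
\section{Hermite Functions}\label{app:herm}

Choose orthonormal coordinates in which $\Sigma=\operatorname{diag}(\lambda_i)$.
The operators $Z_i=\sqrt{\lambda_i}\,\partial_i+y_i/(2\sqrt{\lambda_i})$ act on the normalized
Hermite functions by $Z_ih_\alpha=\sqrt{\alpha_i}\,h_{\alpha-e_i}$ and
$Z_i^*h_\alpha=\sqrt{\alpha_i+1}\,h_{\alpha+e_i}$. We have
\[
 y_i=\sqrt{\lambda_i}(Z_i+Z_i^*),\qquad\partial_i=\frac{Z_i-Z_i^*}{2\sqrt{\lambda_i}},\qquad
 N:=\sum_iZ_i^*Z_i=\sum_kkP_k .
\]
If $\Sigma=\lambda\,\Id$, then $N+n/2=-\lambda\Delta+|y|^2/(4\lambda)$.

Mehler's formula \cite[(18.18.28)]{DLMF} states that, for $\vartheta>0$ and $\xi,\eta\in\R^n$,
\[
 \sum_\alpha e^{-2\vartheta|\alpha|}|h_\alpha(\xi+i\eta)|^2
 =\frac{\exp\big(-\frac12\tanh\vartheta\;\xi\cdot\Sigma^{-1}\xi
 +\frac12\coth\vartheta\;\eta\cdot\Sigma^{-1}\eta\big)}
 {(2\pi(1-e^{-4\vartheta}))^{n/2}(\det\Sigma)^{1/2}} .
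\]
By the Cauchy--Schwarz inequality, every $v\in\hat S_k$ therefore satisfies
\begin{equation}\label{eq:mehler}
 |v(\xi+i\eta)|\le\Big(\frac{1+1/\vartheta}{\lambda_-}\Big)^{n/4}
 \exp\Big(\vartheta k-\frac{\tanh\vartheta}{4\lambda_+}|\xi|^2
 +\frac{\coth\vartheta}{4\lambda_-}|\eta|^2\Big)\|v\| .
\end{equation}
If $\Sigma$ is admissible, $k\ge d\ge2$ and $v\in\hat S_k$, then
\begin{equation}\label{eq:inverse}
 \|v\|_{L^\infty}+\|v\|_{L^1}+\|H^*v\|\le k^C\|v\|,\qquad\|v\|\le k^C\|v\|_{L^\infty}.
\end{equation}
The $L^\infty$ bound is \eqref{eq:mehler} with $\vartheta=1/k$.
The next two follow from the formulas for $y_i$ and $\partial_i$, together with
$\|v\|_{L^1}\le C\|(1+|y|^2)^nv\|$.
The last follows from $\|v\|^2\le\|v\|_{L^1}\|v\|_{L^\infty}$.

\begin{lemma}[Change of scale]\label{lem:scale}
Let $\Sigma=\lambda\,\Id$, $\Sigma'=\lambda'\,\Id$, $M=\max(\lambda/\lambda',\lambda'/\lambda)$ and
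$0<\epsilon<1$. If $Mk'\le(1-\epsilon)k$ and $k'$ is large in terms of $\epsilon$ and $n$, then every
$w\in\hat S'_{k'}$ satisfies $\|w-\Pi_kw\|\le e^{-c\epsilon^2k'}\|w\|$.
\end{lemma}

\begin{proof}
We have $0\le N\le M(N'+n/2)$, and $N$ maps $\hat S'_j$ into $\hat S'_{j+2}$.
Hence $\|N^rw\|\le(M(k'+2r+n))^r\|w\|$.
With $r=\lfloor\epsilon k'/8\rfloor$ this gives
$\|w-\Pi_kw\|\le k^{-r}\|N^rw\|\le(1-\epsilon/2)^r\|w\|$.
\end{proof}

\section{Propagation of Smallness}

The following is a form of the classical two-constants theorem.

\begin{lemma}\label{lem:prop}
Let $h$ be holomorphic with $|h|\le M$ on $|t|\le16$, and let $\Omega\subset[-1,1]$ be an interval of
length $2\rho$. For every integer $j\ge1$ and every $t\in[-1,1]$,
\[
 |h(t)|\le(5/\rho)^j\sup_\Omega|h|+2M3^{-j}.
\]
\end{lemma}

\begin{proof}
Let $Q$ be the Taylor polynomial of $h$ of degree $j$ at the center $t_0$ of $\Omega$.
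Then $|h(t)-Q(t)|\le M(|t-t_0|/15)^j$ for $|t-t_0|\le2$.
Chebyshev's bound on the growth of polynomials gives $|Q(t)|\le(5/\rho)^j\sup_\Omega|Q|$.
Combining the two estimates proves the lemma.
\end{proof}

\begin{lemma}\label{lem:notsmall}
Let $f\not\equiv0$ satisfy the growth bound in $(H_f)$. Let $r\ge2$, $0<\rho\le1$, and
$z_0\in\C^n$ with $|z_0|\le r$.
There is a point $z$, real if $z_0$ is real, with $|z-z_0|\le\rho$ and
$|f(z)|\ge\exp(-Cr^\nu\log(r/\rho))$.
\end{lemma}

\begin{proof}
Fix $y_*\in\R^n$ with $f(y_*)\ne0$.
Apply Lemma~\ref{lem:prop} at $t=1$ to $h(t)=f(z_0+t(y_*-z_0))$, with $M=e^{Cr^\nu}$ and
$\Omega=[0,\rho/(r+|y_*|)]$.
Take $j=\lceil C'r^\nu\rceil$, with $C'$ so large that $2M3^{-j}\le|f(y_*)|/2$.
\end{proof}

\section{The Rate Function}\label{app:tri}

For $t\ge0$ and $\zeta\in\C\setminus\{0\}$, define
\begin{equation}\label{eq:G}
 G(t,\zeta)=\inf_{\vartheta>0}\big\{\vartheta t-\tanh\vartheta\,(\re\zeta)^2
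 +\coth\vartheta\,(\im\zeta)^2\big\}.
\end{equation}
This function is concave and continuous in $t\ge0$, and the expression in braces is strictly convex
in $\vartheta$.
For $t>0$, write $\zeta=\sqrt t\cosh\Theta$ with $\re\Theta\ge0$.
Differentiating in $\vartheta$ shows that the infimum is reached at $\vartheta=\re\Theta$, as a limit
if $\re\Theta=0$. It follows that
\begin{equation}\label{eq:G2}
 G=t\re(\Theta-\cosh\Theta\sinh\Theta),\qquad\partial_tG=\re\Theta,\qquad
 t\cosh(2\re\Theta)=|\zeta^2|+|\zeta^2-t| .
\end{equation}

\begin{lemma}\label{lem:tri}
\begin{enumerate}
\item[(i)] The root $u(s)$ is well defined and continuous.
Its modulus increases strictly from $0$ to $\infty$, and its argument is nondecreasing, with range
$[0,\pi/q)$. Moreover $\theta(s)>0$.
\item[(ii)] We have $I(s)=s\theta(s)-\frac{p-1}p\re u(s)^p$, and
\begin{equation}\label{eq:Iasym}
 I(s)\sim\frac{s^p}p\quad(s\to0),\qquad
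 I(s)\sim\frac qp\sin\Big(\frac\pi{2q}\Big)s^{p/q}\quad(s\to\infty).
\end{equation}
The function $\theta$ tends to zero at both ends.
\item[(iii)] The maximum of $I(s)/s$ is $-\log\varrho_p$, and it is attained only at
$s=2\cos\frac\pi{2p}$.
\item[(iv)] For $s_1>0$, the function $G(\cdot,u(s_1)^{1/2})-I$ is strictly increasing on $[0,s_1]$
and strictly decreasing on $[s_1,\infty)$. Its maximum is $-\frac1p\re u(s_1)^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A root of \eqref{eq:tri} satisfies $|u-s|=|u|^q$, so its modulus determines it up to conjugation.
Hence $u(s)$ is well defined, and it is continuous because the smallest modulus of a root is.
It is positive for small $s$ and never zero.
It never lies on the ray $\arg u=\pi/q$, where $u-u^q$ is not real.
Thus $\varphi=\arg u(s)\in[0,\pi/q)$.

If $\varphi=0$, then $u(s)$ is the smallest positive root, so $u(s)^{q-1}\le1/q$.
If $\varphi>0$, taking imaginary parts in \eqref{eq:tri} gives
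\begin{equation}\label{eq:arc}
 |u|^{q-1}=\frac{\sin\varphi}{\sin q\varphi}.
\end{equation}
The right-hand side increases from $1/q$ to $\infty$ on $(0,\pi/q)$, since $t\cot t$ decreases on
$(0,\pi)$. So $\varphi$ is a nondecreasing function of $|u|$, and $|u|$ determines $s$.
The continuous injective map $s\mapsto|u(s)|$ tends to $0$ at $0$ and to $\infty$ at $\infty$, so it
is increasing. Finally, no root lies in $[0,s]$, so $|u|+|u-s|>s$ and $\theta(s)>0$.

(ii) Put $\zeta=u(s)^{1/2}$.
Since $\zeta^2-\zeta^{2q}=s$, we can write $\zeta=\sqrt s\cosh\Theta$ and
$\zeta^q=\sqrt s\sinh\Theta$, with $\Theta$ continuous in $s$.
The angle between $\zeta$ and $\zeta^q$ is less than $\pi/2$, so $\re\Theta>0$.
By \eqref{eq:G2}, $\re\Theta=\theta(s)$.
Except at the one value of $s$ where $u(s)$ is a double root, we may differentiate
$\tanh\Theta=\zeta^{q-1}$ to get
\[
 s\,d\Theta=(q-1)\zeta^q\,d\zeta=\frac{p-1}p\,d(u^p).
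\]
Hence $s\theta-\frac{p-1}p\re u^p$ has derivative $\theta$, and it tends to $0$ as $s\to0$.
This proves the formula for $I$.

As $s\to0$, we have $u=s+s^q(1+o(1))$, so $\theta\sim s^{p-1}$.
As $s\to\infty$, we have $u\sim s^{1/q}e^{i\pi/q}$, so
$|u|+|u-s|-s\sim2s^{1/q}\sin^2\frac\pi{2q}$ and $\theta\sim s^{p/q-1}\sin\frac\pi{2q}$.
Integration gives \eqref{eq:Iasym}.

(iii) By (ii), $(I(s)/s)'=\frac{p-1}ps^{-2}\re u(s)^p$.
By (i), this changes sign exactly once, from positive to negative, when $\varphi=\pi/(2p)$.
At that point \eqref{eq:arc} gives $|u|=1$, so $s=2\cos\frac\pi{2p}$.
There $I(s)/s=\theta(s)$ and $\cosh2\theta(s)=1/\cos\frac\pi{2p}$.
Hence $e^{-2\theta(s)}=\tan(\frac\pi4-\frac\pi{4p})=\varrho_p^2$.

(iv) Fix $t>0$. The quantity $|u|+|u-t|$ is nondecreasing in $|u|$ and in $\arg u\in[0,\pi]$, and it
is strictly increasing in $|u|$ off the segment $[0,t]$.
By (i), $s\mapsto|u(s)|+|u(s)-t|$ is therefore nondecreasing, and strictly increasing near $s=t$,
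where it equals $t\cosh2\theta(t)$.
By \eqref{eq:G2}, $\partial_tG(t,u(s_1)^{1/2})-\theta(t)$ has the sign of $s_1-t$.
Finally, \eqref{eq:G2} gives $G(s_1,u(s_1)^{1/2})=s_1\theta(s_1)-\re u(s_1)^p$, and the value of the
maximum follows from (ii).
\end{proof}

\end{document}
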